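\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fld}{fld}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\non}{non}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}

\begin{document}

\title{Tight cofinitary groups and the Sacks property}
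\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer, Schembecker and Schrittesser proved that
$\mathfrak{a}_g=\mathfrak{d}=\aleph_1<\mathfrak{c}=\aleph_2$ is consistent with a
$\Delta^1_3$ well-order of the reals and a co-analytic tight cofinitary group of size
$\aleph_1$. We give a short proof. An elementary construction yields a co-analytic
cofinitary group in $L$ which is tight in every extension with the Sacks property. The
theorem therefore holds in the original model of Fischer and Friedman, and no further
forcing argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

A group of permutations of $\omega$ is \emph{cofinitary} if the identity is its only
element with infinitely many fixed points. It is a \emph{maximal cofinitary group} if no
cofinitary group properly contains it. Such groups are uncountable, and the least size of
one is denoted $\mathfrak{a}_g$. The usual way of enlarging a cofinitary group is a forcing
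due to Zhang~\cite{Zhang}. For the other cardinal characteristics mentioned below we refer
to~\cite{Blass}.

Using a method of Miller~\cite{Miller}, Gao and Zhang~\cite{GZ} found in $L$ a maximal
cofinitary group with a co-analytic generating set, and Kastermans~\cite{Kastermans} made the
whole group co-analytic. Fischer, Schrittesser and T\"ornquist~\cite{FST} obtained such a
group which survives Cohen forcing. Horowitz and Shelah~\cite{HS} constructed a Borel maximal
cofinitary group, but a Borel example cannot witness $\mathfrak{a}_g<\mathfrak{c}$.

Fischer, Schembecker and Schrittesser~\cite{FSS} transferred to groups a strong form of
maximality, \emph{tightness}, which Fischer and Switzer~\cite{FS} had defined for eventually
different families. Their main theorem states that
$\mathfrak{a}_g=\mathfrak{d}=\aleph_1<\mathfrak{c}=\aleph_2$ is consistent with a $\Delta^1_3$
well-order of the reals and a co-analytic tight cofinitary group of size $\aleph_1$. Their
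proof, the only one known to us, has two parts. The group is built with a variant of Zhang's
forcing which codes reals into the numbers of orbits of prime length. Its tightness is then
carried through the iteration of Fischer and Friedman~\cite{FF} which adds the well-order.
This second part uses a modification of Sacks coding from~\cite{BFS}, a fusion argument
depending on the definability of the group, and the iteration theorems of~\cite{GHT}.

We prove the same theorem without examining the iteration. Our group is tight in
\emph{every} extension of $L$ with the Sacks property, and the model of~\cite{FF} has long
been known to be such an extension~\cite{FFK}. The group is also easier to build. Every pair
put into a new generator has an endpoint far from everything used before, so no orbit is ever
closed, and one short lemma controls all words. Apart from the existence of that model, the
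proof quotes only classical facts about $L$ and admissible sets.

The work closest to our preservation argument is Pelayo-G\'omez's recent solution of Roitman's
problem~\cite{PG}. From $\mathfrak{d}=\aleph_1$ he constructs a tight mad family which stays
maximal in all $\omega^\omega$-bounding extensions. Two ideas used below are his. One is to
apply domination twice, first to obtain intervals and then to bound intersections with the
earlier members of the family. The other is to let the later members leave infinitely many
intervals untouched. For groups, domination cannot suffice, since
$\non(\mathcal{M})\leq\mathfrak{a}_g$ by~\cite{BSZ}. A new generator cannot absorb a whole
block of pairs. It can only absorb a partial injection, and this must create no fixed points.
The Sacks property will supply suitable partial injections.

Section~\ref{sec:tight} recalls the definition of tightness. In Section~\ref{sec:generator} we
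adjoin one generator to a countable group, and in Section~\ref{sec:coanalytic} we repeat this
$\omega_1$ times in $L$. Section~\ref{sec:preservation} contains the preservation theorem and
the main result, Theorem~\ref{thm:main}. We end with two applications and a question.

\section{Tight cofinitary groups}\label{sec:tight}

Functions are identified with their graphs, so distinct elements of a cofinitary group have
finite intersection. A tree $T\subseteq\omega^{<\omega}$ is \emph{injective} if all its nodes
are. For $s\in T$ put
\[
X(T,s):=\set{(k,t(k))}{s\subseteq t\in T,\ k\in\dom(t)\setminus\dom(s)}.
\]
In this notation the definitions of~\cite{FS,FSS} read as follows.

\begin{defi}
Let $\calG$ be a cofinitary group.
\begin{enumerate}
\item $\calI_i(\calG)^+$ is the set of injective trees $T$ such that no $X(T,s)$ with $s\in T$
is covered by finitely many elements of $\calG$.
\item A function $g$ \emph{densely diagonalizes} $T$ if it meets $X(T,s)$ for all $s\in T$.
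\item $\calG$ is \emph{tight} if for any countably many trees in $\calI_i(\calG)^+$ there is one
$g\in\calG$ which densely diagonalizes them all.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:maximal}
Tight groups are maximal. Indeed, suppose $f\notin\calG$ and $\langle\calG,f\rangle$ is
cofinitary. Then $f\cap g$ is finite for all $g\in\calG$. So the tree of initial segments of $f$
lies in $\calI_i(\calG)^+$, and no element of $\calG$ densely diagonalizes it.
\end{rem}

Call $X\subseteq\omega^2$ \emph{wide} if it meets $[a,\omega)^2$ for every $a<\omega$. The next
lemma is all we need to know about trees.

\begin{lem}\label{lem:wide}
Let $\calG$ be a cofinitary group, $T\in\calI_i(\calG)^+$ and $s\in T$. There are wide sets
$X_0,X_1,\ldots\subseteq X(T,s)$ such that for every finite $D\subseteq\calG$ some $X_i$ has
finite intersection with $\bigcup D$.
\end{lem}

\begin{proof}
Let $X:=X(T,s)$ and let $C$ be the set of $g\in\calG$ with $g\cap X$ infinite. If $C$ is
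infinite, take distinct $g_0,g_1,\ldots\in C$ and put $X_i:=g_i\cap X$. These sets are wide, being
infinite partial injections, and any $i$ with $g_i\notin D$ works for $D$.

If $C$ is finite, put $X_i:=X\setminus\bigcup C$ for all $i$. We only have to see that this set is
wide. Given $a$, choose $t\supseteq s$ in $T$ with $|\ran(t)\cap a|$ maximal. As $T$ has no
terminal nodes, we may assume $|t|\geq a$. By injectivity $X(T,t)\subseteq X\cap[a,\omega)^2$, and
$X(T,t)$ is not covered by $\bigcup C$.
\end{proof}

\section{Adjoining a generator with coding into every new word}\label{sec:generator}

Throughout this section $\calG$ is a countable cofinitary group. For a partial injection $s$ we
write $\fld(s):=\dom(s)\cup\ran(s)$, and $\fix(s)$ is its set of fixed points.

\subsection{Fresh points}

\begin{defi}
A \emph{word} is an expression
\[
w=g_lx^{\eps_l}g_{l-1}\cdots g_1x^{\eps_1}g_0
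\]
with $l\geq1$, signs $\eps_i=\pm1$ and \emph{coefficients} $g_i\in\calG$, such that
$\eps_{i+1}=\eps_i$ whenever $0<i<l$ and $g_i=\id$. It is \emph{cyclically reduced} if $g_0=\id$,
and either $g_l\neq\id$ or $\eps_l=\eps_1$. Substituting a partial injection $s$ for $x$ gives a
partial injection $w[s]$, which is finite if $s$ is.
\end{defi}

If $\sigma$ is a permutation, every element of $\langle\calG,\sigma\rangle\setminus\calG$ has the
form $w[\sigma]$. Conjugating so as to minimize $l$, we see that every element of
$\langle\calG,\sigma\rangle$ is conjugate to an element of $\calG$ or to some $w[\sigma]$ with $w$
cyclically reduced.

\begin{defi}
Let $E\subseteq\calG$ be finite with $\id\in E=E^{-1}$, and let $F\subseteq\omega$ be finite. A
number $b$ is \emph{$(E,F)$-fresh} if $g(b)\notin F$ for all $g\in E$, and $g(b)\neq b$ for all
$g\in E\setminus\{\id\}$.
\end{defi}

As $\calG$ is cofinitary, all but finitely many numbers are $(E,F)$-fresh. The following is a form
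of the familiar domain and range extension lemma (see~\cite{Zhang,FST}).

\begin{lem}\label{lem:fresh}
Let $s$ be a partial injection with $\fld(s)\subseteq F$, let $\eps=\pm1$ and
$a\in F\setminus\dom(s^\eps)$, and let $b$ be $(E,F)$-fresh. Define the partial injection $t$ by
$t^\eps=s^\eps\cup\{(a,b)\}$. Let $w$ be a word with coefficients in $E$.
\begin{enumerate}
\item If $g\in E$, $\eta=\pm1$ and $g(b)\in\dom(t^\eta)$, then $g=\id$ and $\eta=-\eps$.
\item $w[t]\cap F^2=w[s]\cap F^2$.
\item If $w$ is cyclically reduced, then $\fix(w[t])=\fix(w[s])$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from freshness, because $\fld(t)\subseteq F\cup\{b\}$ and $b\notin\dom(t^\eps)$.

The computation of a value $w[t](u)=v$ has $l$ steps, the $i$-th being an application of
$t^{\eps_i}$. If step $i<l$ ended at $b$, then $\eps_i=\eps$, and (1) would give $g_i=\id$ and
$\eps_{i+1}=-\eps_i$. The definition of a word forbids this. So only the last step can end at $b$,
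and then $v=g_l(b)\notin F$. Applying this to $w^{-1}$, only the first step can start at $b$, and
then $u\notin F$. Every step which uses the new pair starts or ends at $b$, so (2) follows.

If $w$ is cyclically reduced, then $www$ is again a word with coefficients in $E$. A new fixed
point of $w[t]$ would give a computation along $www$ which uses the new pair in the middle copy of
$w$. That step is neither the first nor the last, so (3) follows.
\end{proof}

\subsection{The new generator}

A \emph{matching} is a finite partial injection $p$ with $\dom(p)\cap\ran(p)=\emptyset$. A set $D$
of permutations \emph{displaces} $K\subseteq\omega$ if $g[K]\cap K=\emptyset$ for all $g\in D$. In
statements about computability, finite sets are given by canonical codes, and enumerations may have
repetitions.

\begin{defi}\label{def:good}
Let $z\in2^\omega$. A permutation $\sigma$ is \emph{good for $(\calG,z)$} if the following hold,
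where $\calH:=\langle\calG,\sigma\rangle$.
\begin{enumerate}[(G1)]
\item $\calH$ is cofinitary and $\sigma\notin\calG$.
\item Every element of $\calH\setminus\calG$ computes $z$.
\item Let $\seq{K_n}{n<\omega}$ be a $z$-computable sequence of pairwise disjoint finite subsets
of $\omega$. Then every finite $D\subseteq\calH\setminus\calG$ displaces $K_n$ for infinitely
many~$n$.
\item Let $\seq{p_n}{n<\omega}$ be a $z$-computable sequence of matchings with pairwise disjoint
fields, such that every finite $D\subseteq\calG\setminus\{\id\}$ displaces $\fld(p_n)$ for
infinitely many $n$. Then $p_n\subseteq\sigma$ for some $n$.
\end{enumerate}
\end{defi}

Item (G4) is modelled on the Shelah--Stepr\=ans property of mad families (see
\cite[Section~5]{PG}). For (G2) we let a function value carry one bit of $z$ together with the
location of the next bit, as Kastermans, Stepr\=ans and Zhang~\cite{KSZ} do for eventually
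different families. Related codings along the paths of words appear in~\cite{Kastermans,FST}.

\begin{prop}\label{prop:good}
If $z$ computes an enumeration of $\calG$, then some permutation arithmetical in $z$ is good for
$(\calG,z)$.
\end{prop}

\begin{proof}
Enumerate the words as $w_0,w_1,\ldots$, and let $E_k$ consist of $\id$, the coefficients of
$w_0,\ldots,w_k$ and their inverses. Let $\seq{K^k_n}{n<\omega}$ and $\seq{p^k_n}{n<\omega}$, for
$k<\omega$, enumerate the sequences satisfying the hypotheses of (G3) and (G4), respectively. Fix a
computable $\pi\colon\omega\to\omega\times2$ which takes every value infinitely often.

We build a growing finite partial injection $s$ and a growing finite set $F\supseteq\fld(s)$, both
initially empty. To \emph{join $a$ to $b$ with sign $\eps$} means to extend $s$ so that
$s^\eps(a)=b$, and to add $a$ and $b$ to $F$. At stage $k$ this is allowed only if
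$a\notin\dom(s^\eps)$ and $b$ is $(E_k,F\cup\{a\})$-fresh. Pairs enter $s$ in no other way, so
Lemma~\ref{lem:fresh} applies to $w_k$ at every extension from stage $k$ on.

Each word will also receive a \emph{marker}. The markers sit on distinct points of
$F\setminus\fld(s)$. Whenever a marker is placed or moved at stage $k$, it goes to a point above $k$
and outside $F$, which is then added to $F$. Stage $k$ has four steps.

\smallskip
\emph{Coding.} Place a marker for $w_k$. If no marker sits on $k$, go to the next step. Otherwise,
say $k$ carries the marker of $w=g_lx^{\eps_l}\cdots x^{\eps_1}g_0$, and this marker has been moved
$j$ times so far. Move it, say to $r$. Put $a_1:=k$, and for $i=1,\ldots,l$ join $a_i$ to a fresh
point $b_i$ with sign $\eps_i$ and put $a_{i+1}:=g_i(b_i)$. The first join is allowed since
$k\notin\fld(s)$, and the others by Lemma~\ref{lem:fresh}(1). Almost every number is available as
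$b_l$, so we can arrange that
\begin{equation}\label{eq:code}
\pi(g_l(b_l))=(g_0^{-1}(r),z(j)).
\end{equation}

\emph{Domain and range.} For $\eps=1$ and $\eps=-1$ in turn, if $k\notin\dom(s^\eps)$, join $k$ to a
fresh point with sign $\eps$.

\smallskip
\emph{Displacing.} For each $i\leq k$ choose $n\geq k$ such that $K^i_n$ is disjoint from the finite
set $\bigcup_{j\leq k}\dom(w_j[s])$, and add the points of $K^i_n$ to $F$.

\smallskip
\emph{Hitting.} Choose $n$ such that $E_k\setminus\{\id\}$ displaces $\fld(p^k_n)$ and all points of
$\fld(p^k_n)$ are $(E_k,F)$-fresh. The first condition holds for infinitely many $n$, and the second
for almost all $n$. For each $(a,b)\in p^k_n$ in turn, join $a$ to $b$ with sign $1$. These joins are
allowed because $p^k_n$ is a matching whose field is displaced by $E_k\setminus\{\id\}$.

\smallskip
Apart from $k$, every point which enters $\fld(s)$ at this stage is outside $F$ until it is joined.
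So the markers stay outside $\fld(s)$, and the construction can continue. Let $\sigma$ be the union
of all the $s$. By the second step it is a permutation.

If $w_k$ is cyclically reduced, it gains no fixed points from stage $k$ on, by
Lemma~\ref{lem:fresh}(3). So $\calH$ is cofinitary. For $g\in\calG$ the word $g^{-1}x$ is cyclically
reduced, so $\sigma\neq g$. This proves (G1).

Let $w$ be a word with rightmost coefficient $g_0$. A marker on $r$ is moved at stage $r$, so the
marker of $w$ takes infinitely many positions $r_0<r_1<\cdots$. With $u_j:=g_0^{-1}(r_j)$,
equation~\eqref{eq:code} says that
\[
\pi(w[\sigma](u_j))=(u_{j+1},z(j)).
\]
Starting from the number $u_0$, we can thus compute $z$ from $w[\sigma]$. This proves (G2).

If $K=K^i_n$ is chosen in the third step of stage $k$, then at that moment $w_j[s]\cap K^2=\emptyset$
for all $j\leq k$. By Lemma~\ref{lem:fresh}(2) this remains true, so $\set{w_j[\sigma]}{j\leq k}$
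displaces $K^i_n$. As $n\geq k$ and $k\geq i$ is arbitrary, (G3) follows. The fourth step gives (G4).

Finally, the enumerations fixed at the start can be taken computable in a finite jump of $z$, since
the conditions defining them are arithmetical in $z$. If we always make the least possible choice,
$\sigma$ is computable from these enumerations and $z$.
\end{proof}

\section{Co-analyticity}\label{sec:coanalytic}

\begin{defi}
A \emph{good chain} is a sequence $\seq{z_\alpha,\sigma_\alpha}{\alpha<\omega_1}$ such that for all
$\alpha$, with $\calG_\alpha$ the group generated by $\set{\sigma_\beta}{\beta<\alpha}$,
\begin{enumerate}
\item $z_\alpha$ computes an enumeration of $\calG_\alpha$ and each $z_\beta$ with $\beta<\alpha$,
\item $\sigma_\alpha$ is good for $(\calG_\alpha,z_\alpha)$.
\end{enumerate}
The \emph{group of the chain} is $\bigcup_{\alpha<\omega_1}\calG_\alpha$. A real, or a sequence of
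finite objects, is \emph{old} if some $z_\alpha$ computes it.
\end{defi}

By (G1) the group of a good chain is cofinitary and has size $\aleph_1$. Anything computable from
finitely many old reals is old.

We make the group co-analytic by Miller's method~\cite{Miller}, using two classical facts. The first
is one direction of the Spector--Gandy theorem (see~\cite{MW}). For $g\in\omega^\omega$ let
$\omega_1^g$ be the least ordinal which is not the type of a $g$-computable well-order. Then
$L_{\omega_1^g}[g]$ is admissible, and for every $\Sigma_1$ formula $\varphi$ the set
$\set{g}{L_{\omega_1^g}[g]\models\varphi(g)}$ is $\Pi^1_1$.

The second concerns the set $\Gamma$ of limit ordinals $\gamma>\omega$ such that every element of
$L_\gamma$ is definable in $L_\gamma$ without parameters: $\Gamma$ is an unbounded subset of
$\omega_1^L$. (Otherwise, working in $L$, the definable elements of $L_{\omega_1}$ would include
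$\sup\Gamma$. But by condensation they form a level $L_\gamma$ with $\gamma\in\Gamma$.) For
$\gamma\in\Gamma$ we view the theory of $L_\gamma$ as an element of $2^\omega$. Since every element
of $L_\gamma$ is named by a formula, this theory computes each real of $L_\gamma$ as well as a
well-order of type $\gamma$.

\begin{thm}\label{thm:chain}
Assume $\omega_1^L=\omega_1$. There is a good chain in $L$ whose group is $\Pi^1_1$ and for which
every constructible real is old.
\end{thm}

\begin{proof}
We define the chain by recursion in $L$. Suppose
$q_\alpha:=\seq{\gamma_\beta,z_\beta,\sigma_\beta}{\beta<\alpha}$ is given. Let
\begin{enumerate}[(i)]
\item $\gamma_\alpha$ be the least $\gamma\in\Gamma$ such that $L_\gamma$ contains $q_\alpha$ and an
enumeration of $\calG_\alpha$,
\item $z_\alpha$ be the theory of $L_{\gamma_\alpha}$,
\item $\sigma_\alpha$ be the permutation defined from $z_\alpha$ by the first arithmetical formula
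which defines a good permutation for $(\calG_\alpha,z_\alpha)$.
\end{enumerate}
Such a formula exists by Proposition~\ref{prop:good}. The $\gamma_\alpha$ increase, so they are
cofinal in $\omega_1$ and every constructible real is old.

The quantifiers in Definition~\ref{def:good} range over natural numbers, including indices of
computations, and over finite subsets of the generated group. So (i)--(iii) can be expressed with
bounded quantifiers from the map $\gamma\mapsto L_\gamma$, satisfaction in set structures, and the
formation of generated groups and sets of finite subsets. Hence the statement $\Psi(q)$, ``$q$ is a
sequence obeying (i)--(iii)'', is uniformly $\Delta_1$ over admissible sets containing $\omega$, and
absolute for them. In particular the chain is good in $V$, and $\Psi$ holds exactly of the sequences
$q_\alpha$ with $\alpha\leq\omega_1$.

Let $\calG$ be the group of the chain. Let $\varphi(g)$ be the $\Sigma_1$ formula saying that for some
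$q$ with $\Psi(q)$, the generators listed in $q$ generate a group containing $g$. It suffices to show
\[
g\in\calG\iff L_{\omega_1^g}[g]\models\varphi(g).
\]
The implication from right to left holds by absoluteness. For $g=\id$ the empty sequence is a
witness. Any other $g\in\calG$ lies in some $\calG_{\alpha+1}\setminus\calG_\alpha$. By (G2) it
computes $z_\alpha$, so $\gamma_\alpha<\omega_1^g$. Thus $L_{\omega_1^g}[g]$ contains $q_\alpha$,
$\gamma_\alpha$, $z_\alpha$ and all reals arithmetical in $z_\alpha$. So it contains the witness
$q_{\alpha+1}$.
\end{proof}

\section{Indestructibility and the Sacks property}\label{sec:preservation}

\subsection{A model with a $\Delta^1_3$ well-order}

A \emph{slalom} is a sequence $\seq{S(n)}{n<\omega}$ of subsets of $\omega$ with $|S(n)|\leq2^n$. It
\emph{captures} $f\in\omega^\omega$ if $f(n)\in S(n)$ for all $n$. An extension of $L$ has the
\emph{Sacks property} if each of its functions $f\in\omega^\omega$ is captured by a slalom in $L$.

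\begin{thm}[Fischer--Friedman; Fischer--Friedman--Khomskii]\label{thm:FF}
Some generic extension of $L$ has the same cardinals as $L$, has the Sacks property, satisfies
$\mathfrak{c}=\aleph_2$, and has a $\Delta^1_3$ well-order of the reals.
\end{thm}

This is the model of \cite[Theorem~1]{FF}, with no additional iterands. For the Sacks property see
\cite[Lemma~3.7]{FFK}; the statement for the whole iteration is also recorded in
\cite[Section~2.4]{BFS}. We use nothing else about this model.

\subsection{Preservation of tightness}

To meet a given set $X$, we look for an old sequence of matchings which all meet $X$ and satisfy the
hypothesis of (G4). We split the group at a countable stage $\delta$. The matchings will be chosen to
suit $\calG_\delta$, and (G3) will take care of all later elements, however late the sequence of
matchings appears.

\begin{thm}\label{thm:tight}
Let $\calG$ be the group of a good chain. If every function in $\omega^\omega$ is captured by an old
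slalom, then $\calG$ is tight.
\end{thm}

\begin{proof}
Let $T\in\calI_i(\calG)^+$, $s\in T$ and $X:=X(T,s)$. We show that $\sigma_\alpha$ meets $X$ for all
sufficiently large $\alpha<\omega_1$. This suffices, since countably many trees give only countably
many sets $X$. Fix $X_0,X_1,\ldots\subseteq X$ as in Lemma~\ref{lem:wide}. Note that by the
hypothesis, every function in $\omega^\omega$ is bounded everywhere by an old one.

\smallskip
\emph{Step 1: intervals.} As the $X_i$ are wide, there is an old $f$ such that $[a,f(a))^2$ meets
each of $X_0,\ldots,X_a$, for all $a$. Fix $\delta$ such that $z_\delta$ computes $f$, and a
$z_\delta$-computable enumeration $h_0=\id,h_1,h_2,\ldots$ of $\calG_\delta$. Recursively let
$I_m:=[a_m,f(a_m))$, where $a_m$ is the least number above all the sets $h_j^{\pm1}[I_{m'}]$ with
$j\leq m$ and $m'<m$. These intervals are non-empty and increasing, so $a_m\geq m$ and $I_m^2$ meets
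$X_0,\ldots,X_m$. Moreover,
\begin{equation}\label{eq:apart}
h_j[I_m]\cap I_{m'}=\emptyset\qquad\text{whenever } m\neq m' \text{ and } m,m'\geq j.
\end{equation}
Put $J_n:=[2^n,2^{n+1})$ and $K_n:=\bigcup_{m\in J_n}I_m$. The $K_n$ form a $z_\delta$-computable
sequence of pairwise disjoint finite sets.

\smallskip
\emph{Step 2: every finite $D\subseteq\calG\setminus\calG_\delta$ displaces infinitely many $K_n$.}
We use induction on $|D|$, the empty set being trivial. Let $\beta\geq\delta$ be largest such that $D$
meets $\calG_{\beta+1}\setminus\calG_\beta$. By induction, the set $N$ of all $n$ such that
$D\cap\calG_\beta$ displaces $K_n$ is infinite. Both $N$ and the sequence of the $K_n$ are computable
from $z_\beta$. Now apply (G3) for $\sigma_\beta$ to the subsequence $\seq{K_n}{n\in N}$ and the set
$D\setminus\calG_\beta$.

\smallskip
\emph{Step 3: matchings which meet $X$.} Choose $e_m\in X\cap I_m^2$ so that
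$\min\set{j}{e_m\in h_j}$ is as large as possible, where $\min\emptyset=\infty$. For each $j$, some
$X_i$ has finite intersection with $h_0\cup\dots\cup h_j$, and this $X_i$ meets almost all $I_m^2$.
Hence $e_m\notin h_j$ for almost all $m$. Take an old $d$ with $d(j)\geq j$ such that $e_m\notin h_j$
whenever $m\geq d(j)$, and put
\[
P_m:=I_m^2\setminus\bigcup\set{h_j}{d(j)\leq m}.
\]
Then $\seq{P_m}{m<\omega}$ is old, $e_m\in P_m$, and
\begin{equation}\label{eq:trace}
\text{each $h\in\calG_\delta$ meets only finitely many $P_m$.}
\end{equation}

Apply the hypothesis to a code for the function $n\mapsto\seq{e_m}{m\in J_n}$. This gives an old
sequence of sets $S(n)$ of size at most $2^n=|J_n|$ with $\seq{e_m}{m\in J_n}\in S(n)$. Discarding
other elements, we may assume $S(n)\subseteq\prod_{m\in J_n}P_m$. We now diagonalize, in the manner
of Bartoszy\'nski~\cite{Bartoszynski}. List $S(n)$ in order as $\set{y_m}{m\in J_n}$, repeating the
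last element if necessary, and put
\[
p_n:=\set{y_m(m)}{m\in J_n}.
\]
The sequence $\seq{p_n}{n<\omega}$ is old. For some $m\in J_n$ the guess $y_m$ is correct, and then
$e_m\in p_n$. So every $p_n$ meets $X$. Also, $p_n$ consists of one pair from each $P_m$ with
$m\in J_n$. By \eqref{eq:trace} for $h=\id$, there is $n_0$ such that for all $n\geq n_0$ the set $p_n$
is a matching, with $\fld(p_n)\subseteq K_n$.

\smallskip
\emph{Step 4: each $h\in\calG_\delta\setminus\{\id\}$ displaces $\fld(p_n)$ for almost all $n$.}
Suppose $h(u)=v$ with $u,v\in\fld(p_n)$. If $n$ is large, then $u$ and $v$ lie in the same interval
$I_m$ by \eqref{eq:apart}. Only one pair of $p_n$ has its coordinates in $I_m$. So either $u=v$, or
$(u,v)\in h\cap P_m$, or $(v,u)\in h^{-1}\cap P_m$. Since $\fix(h)$ is finite and \eqref{eq:trace}
holds, each case occurs for only finitely many $n$.

\smallskip
Now let $\alpha\geq\delta$ be any ordinal such that $z_\alpha$ computes $\seq{p_n}{n\geq n_0}$, and let
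$D\subseteq\calG_\alpha\setminus\{\id\}$ be finite. By Step~2, $D\setminus\calG_\delta$ displaces
$\fld(p_n)$ for infinitely many $n$. By Step~4, $D\cap\calG_\delta$ does so for almost all $n$. So (G4)
applies, and $\sigma_\alpha$ contains some $p_n$. In particular, $\sigma_\alpha$ meets $X$.
\end{proof}

\begin{cor}\label{cor:sacks}
In $L$, and in every extension of $L$ with the Sacks property, there is a $\Pi^1_1$ tight cofinitary
group of size $\aleph_1$, and $\mathfrak{a}_g=\mathfrak{d}=\aleph_1$.
\end{cor}

\begin{proof}
The constructible functions form a dominating family, so $\omega_1^L=\omega_1$ and
$\mathfrak{d}=\aleph_1$. For the chain of Theorem~\ref{thm:chain} every constructible slalom is old.
Its group is $\Pi^1_1$ and has size $\aleph_1$. It is tight by Theorem~\ref{thm:tight}, and hence
maximal by Remark~\ref{rem:maximal}. By Proposition~\ref{prop:good} no countable cofinitary group is
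maximal, so $\mathfrak{a}_g=\aleph_1$.
\end{proof}

The main theorem of~\cite{FSS} follows.

\begin{thm}\label{thm:main}
If $\mathrm{ZFC}$ is consistent, then so is $\mathrm{ZFC}$ together with the following statements:
\begin{enumerate}
\item $\mathfrak{a}_g=\mathfrak{d}=\aleph_1<\mathfrak{c}=\aleph_2$,
\item the reals have a $\Delta^1_3$ well-order,
\item there is a co-analytic tight cofinitary group of cardinality $\aleph_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:sacks} in the model of Theorem~\ref{thm:FF}.
\end{proof}

\begin{rem}
The two preservation arguments differ in scope. That of~\cite{FSS} treats every sufficiently definable
tight group, for a particular kind of iteration. Ours treats a particular group, for every extension
with the Sacks property. It says nothing about extensions with unbounded reals, such as those by Cohen
or Miller forcing, which are also discussed in~\cite{FSS}.
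\end{rem}

\section{Further applications}

The model of \cite[Main Theorem~1.1]{BFS} has the Sacks property (see \cite[Section~2]{BFS}). By
Corollary~\ref{cor:sacks} we may therefore add to Theorem~\ref{thm:main} that
$\mathfrak{a}=\mathfrak{u}=\mathfrak{i}=\aleph_1$, each with a co-analytic witness. This is the first
of the constellations in \cite[Section~6]{FSS}.

Since Theorem~\ref{thm:tight} mentions neither $L$ nor forcing, it also has a consequence in ZFC.

\begin{cor}\label{cor:cofN}
If $\cof(\mathcal{N})=\aleph_1$, then there is a tight cofinitary group of size $\aleph_1$. In
particular $\mathfrak{a}_g=\aleph_1$.
\end{cor}

\begin{proof}
By Bartoszy\'nski's characterization of $\cof(\mathcal{N})$ (see \cite[Section~5]{Blass}), there are
$\aleph_1$ slaloms such that each $f\in\omega^\omega$ satisfies $f(n)\in S(n)$ for one of these slaloms
$S$ and almost all $n$. Closing under finite changes, we get slaloms $\seq{S_\alpha}{\alpha<\omega_1}$
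which capture every function. Use Proposition~\ref{prop:good} to build a good chain in which $z_\alpha$
computes $S_\alpha$, and apply Theorem~\ref{thm:tight}.
\end{proof}

\section{Questions}

The hypothesis of Corollary~\ref{cor:cofN} cannot be weakened to $\mathfrak{d}=\aleph_1$, because
$\mathfrak{d}=\aleph_1<\non(\mathcal{M})\leq\mathfrak{a}_g$ in the random model. The proof of
Theorem~\ref{thm:tight} uses more than domination only once, in Step~3. There it matters that the sizes
of the blocks $J_n$ were fixed in advance. We do not know whether this can be avoided.

\begin{question}
Does $\cof(\mathcal{M})=\aleph_1$ imply that there is a tight cofinitary group of size $\aleph_1$? Is
there a co-analytic one whenever the constructible reals are dominating and non-meager?
\end{question}

\end{document}
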